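# All-loop chiral amplitudes of Møller scattering at next-to-leading order in the number of lepton flavours

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chiral amplitudes of large-angle Møller scattering are calculated at high energy in QED with $N$ massive lepton flavours. The two highest powers of $N$ are found at every loop order, with all electron-mass logarithms and constants. The box diagrams with two dressed photons are generated by one function, which solves a second-order differential equation. They are given explicitly through four loops. Emission of soft photons and soft pairs is added to the same accuracy. All dependence on the electron mass then collects into the running coupling and one universal factor, and the $K$-factor of each chiral state is obtained to all orders in $\alpha N$.

## I. Introduction

Polarized electron–electron scattering is used to measure the weak mixing angle at low energy and to monitor the polarization of electron beams [2]. Both applications need radiative corrections for separate chiral states. Ahmadov, Bystritskiy, Ilyichev, Kuraev and Zykunov [1] calculated the one-loop QED corrections at high energy. They observed that, once soft photons are added, the mass logarithm has the form required by the renormalization group.

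At fixed order much more is now known. The two-loop four-lepton amplitudes were found for massless electrons in [3], with electron loops in [4], at leading power in the mass in [5, 6], and with the exact mass in [7]. The NNLO Møller cross section is given in [8]. The highest order reached is three loops, for massless leptons [9].

All-order results come from the expansion in $1/N$. They include the photon propagator [10], the massive form factor with massless loops [11], and the large-order asymptotics of four-fermion scattering [12]. Closest to our work is Bargieła's all-loop four-quark Bethe–Salpeter kernel [13]. It contains the same box topologies, but it is a bare quantity of the massless theory.

Here we obtain the renormalized chiral amplitudes, Eq. (23), and the soft-plus-virtual cross sections, Eqs. (24)–(26). At $j$ loops they contain the complete $N^j$ and $N^{j-1}$ terms, for every $j$. The case $j=1$ is the whole one-loop correction. To our knowledge these terms were not known beyond three loops, nor beyond two loops with the electron mass kept. Lower powers of $N$ are not calculated. We use the known technique of replacing a chain of loops by an analytically regularized photon [14], in its Mellin form for massive loops [15].

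Section II selects the diagrams and introduces the dressed photon. Section III treats the vertex and soft emission, and Section IV the boxes. Section V gives the total result, its renormalization group structure and several checks. The integrals are listed in the Appendix.

## II. Born level chiral amplitudes with a dressed photon

We consider $e^-(p_1)+e^-(p_2)\to e^-(p_1')+e^-(p_2')$ at $s\sim -t\sim -u\gg m^2$. There are $N$ leptons of mass $m$, $\alpha$ is the on-shell coupling, and $\lambda\ll m$ is a photon mass. We write

$$q=p_1-p_1',\quad Q^2=-t,\quad l_s=\ln\frac{s}{m^2},\quad l_t=\ln\frac{Q^2}{m^2},\quad l_\lambda=\ln\frac{m^2}{\lambda^2},\quad \bar y=1-y .$$

All series are understood order by order in $\alpha$. The sign $\simeq$ means that power-suppressed terms are dropped.

To select the diagrams, regard a photon with its chain of one-loop insertions as one line, and any other closed lepton loop as a vertex. By Furry's theorem such a vertex has at least four legs. A $j$-loop diagram proportional to $N^{j-j'}$ then becomes a graph with $j'$ loops. If this graph has $n_v$ lepton-loop vertices and $n_e\ge2$ photon ends on the open lines, then $j'\ge n_e/2+n_v-1$. So $j'\le1$ leaves only:

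- one-photon exchange, with the $1/N$ correction to its propagator;
- the vertex and external self-energy graphs;
- the direct and crossed boxes.

The photon propagator is proportional to $\bar\alpha(K^2)/K^2$, where $K^2=-k^2$. At leading order in $1/N$,

$$\bar\alpha=\frac{\alpha}{1-\Pi},\qquad \Pi=\frac{2\alpha N}{\pi}\int_0^1dy\,y\bar y\ln\Big(1+\frac{K^2}{m^2}y\bar y\Big).\tag{1}$$

For $K^2\gg m^2$ this gives $d^n\bar\alpha/d(\ln K^2)^n\simeq n!\,A^n\bar\alpha$, with $A=N\bar\alpha/3\pi$.

Up to overall phases, the amplitudes that survive at high energy are

$$
\begin{aligned}
M^{++++}&=8\pi\Big[\frac st\,\bar\alpha_t(1+\delta_t^+)+\frac su\,\bar\alpha_u(1+\delta_u^+)\Big],\\
M^{+-+-}&=8\pi\frac ut\,\bar\alpha_t(1+\delta_t^-),\qquad M^{+--+}=8\pi\frac tu\,\bar\alpha_u(1+\delta_u^-),
\end{aligned}\tag{2}
$$

and their parity images. Here $\bar\alpha_t=\bar\alpha(-t)$, and $\delta_u^\pm$ follows from $\delta_t^\pm$ by $t\leftrightarrow u$. We have $\delta_t^\pm=2\Gamma+B^\pm$, where $\Gamma$ is the vertex correction and $B^\pm$ is the box correction for equal or opposite chiralities.

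The explicit factors $\bar\alpha_{t,u}$ in (2) must include the $1/N$ correction to $\Pi$. Its high-energy form is known for any number of loops [10], and we take it as input. Inside $\delta^\pm$, Eq. (1) is sufficient.

The photon mass replaces $\bar\alpha$ by $\bar\alpha_\lambda=\bar\alpha-\alpha+\alpha K^2/(K^2+\lambda^2)$. This function has the spectral and Mellin representations

$$
\begin{gathered}
\bar\alpha_\lambda=\int\frac{dM^2}{M^2}\frac{K^2\,\sigma(M^2)}{K^2+M^2}=\int\frac{dz}{2\pi i}\,a(z)\Big(\frac{K^2}{m^2}\Big)^z,\\
a(z)=\frac{\pi}{\sin\pi z}\int\frac{dM^2}{M^2}\,\sigma(M^2)\Big(\frac{m^2}{M^2}\Big)^z .
\end{gathered}\tag{3}
$$

The density $\sigma$ consists of $\alpha\lambda^2\delta(M^2-\lambda^2)$ and a pair continuum at $M>2m$. The contour is ${\rm Re}\,z=\eta$, with $0<\eta<1/4$. In each order $\sigma$ tends to a polynomial in $\ln M^2$, with power corrections. Hence the only singularity of $a(z)$ in $|{\rm Re}\,z|<1$ is a pole at $z=0$, and $a(z)=O(e^{-\pi|{\rm Im}\,z|})$.

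Let $k(z)=k_{-2}/z^2+k_{-1}/z+\sum_{n\ge0}k_nz^n/n!$ have no other singularity in $|{\rm Re}\,z|\le\eta$. Then for $Y\gg m^2$

$$\int\frac{dz}{2\pi i}\,a(z)\Big(\frac{Y}{m^2}\Big)^zk(z)\simeq\int_0^Y\frac{dK^2}{K^2}\Big[k_{-2}\ln\frac{Y}{K^2}+k_{-1}\Big]\bar\alpha_\lambda+\bar\alpha(Y)\sum_{n\ge0}k_nA^n(Y).\tag{4}$$

For the pole terms this is exact, since $1/z$ acts as integration over $\ln K^2$. For the regular part, move the contour to ${\rm Re}\,z=-\eta$, where the integral is $O((m^2/Y)^\eta)$. In the residue at $z=0$, each $z^n$ gives the $n$-th logarithmic derivative of the asymptotic $\bar\alpha$.

## III. Vertex and soft emission contributions

Insert (3) into the one-loop Dirac form factor. The external self-energies subtract its value at $Q^2=0$. With $R=Q^2/m^2$, Feynman parameters give

$$\Gamma=\frac1{2\pi}\int\frac{dz}{2\pi i}\,a(z)\,[F(R)-F(0)],$$

$$F(R)=\int dx\,x_0^{-z}\Big\{-\frac{\Delta^z}{z}+\Delta^{z-1}\big[1-4x_0+x_0^2-R(1-x_1)(1-x_2)\big]\Big\}.\tag{5}$$

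Here $\Delta=(x_1+x_2)^2+Rx_1x_2$, and $dx$ is the measure on the simplex. Put $x_1=\xi y$, $x_2=\xi\bar y$, $d=1+Ry\bar y$ and $\tau=\xi^2/(1-\xi)$. Then

$$F(R)=\int_0^1dy\Big\{b_1\Big[2d^{z-1}-\frac{1+z}{z}d^z\Big]-b_2(2+R)d^{z-1}\Big\},$$

where

$$b_1=\int_0^1d\xi\,\xi\tau^z=\frac{(1+2z)\kappa}{(1+z)(2+z)},\qquad b_2=\int_0^1d\xi\,\frac{1-\xi}{\xi}\tau^z=\frac{(1-z)\kappa}{2z(1+z)},$$

and $\kappa=\Gamma(1+2z)\Gamma(1-z)/\Gamma(1+z)$.

At large $R$ we have $\int dy\,d^z\simeq R^zB(1+z,1+z)$ and $R\int dy\,d^{z-1}\simeq R^zB(z,z)-2/z$. The last term comes from the two endpoints. Thus $F(R)-F(0)\simeq-R^zh(z)+c(z)$, with

$$
\begin{aligned}
h(z)&=\frac{2\pi}{z(1+z)(2+z)\sin\pi z}=\frac1{z^2}-\frac3{2z}+\sum_{n\ge0}h_n\frac{z^n}{n!},\\
c(z)&=2b_2\Big(1+\frac1z\Big)+b_1\Big(\frac1z-1\Big)=\frac1{z^2}-\frac1{2z}+2\zeta_2-\frac14+O(z).
\end{aligned}\tag{6}
$$

In the term $c(z)$ we return to the $\xi$ integral, write $\tau^z/z=\int_0^\tau d\tau'\,\tau'^{\,z-1}$, and integrate by parts. The part $\bar\alpha-\alpha$ of $\bar\alpha_\lambda$ gives a constant that does not depend on the kinematics:

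$$C=\int_0^1d\xi\Big[\frac{1-3\xi}{2}-\frac{1+4\ln\xi}{\xi}-\frac{2\ln\xi}{1-\xi}\Big]\Big[\bar\alpha\Big(\frac{m^2\xi^2}{1-\xi}\Big)-\alpha\Big].\tag{7}$$

The photon pole has $a(z)=\alpha\pi e^{zl_\lambda}/\sin\pi z$ and is given by its residue at $z=0$. The sum of the two parts is

$$C_\lambda=C+\alpha\big(\tfrac12l_\lambda^2-\tfrac12l_\lambda+3\zeta_2-\tfrac14\big).$$

Applying (4) to $h(z)$, we obtain

$$\Gamma\simeq\frac1{2\pi}\Big\{C_\lambda-\int_0^{Q^2}\frac{dK^2}{K^2}\Big[\ln\frac{Q^2}{K^2}-\frac32\Big]\bar\alpha_\lambda-\bar\alpha_t\sum_nh_nA_t^n\Big\}.\tag{8}$$

The Pauli form factor is suppressed by a power of $m$.

We now allow real photons and pairs with centre-of-mass energy $\omega<\Delta E$, where $m\ll\Delta E\ll E=\sqrt s/2$. At our order in $N$ only one photon or one pair is emitted. Exchange between a pair electron and a scattered electron costs a factor $1/N$. Graphs in which the pair is attached to the exchanged photon have no soft pole and are power suppressed. What remains is the cut of one dressed photon between eikonal currents:

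$$\delta_{\rm soft}=\int\frac{dM^2}{M^2}\,\sigma(M^2)I(M),\qquad I=-\frac1{4\pi^2}\int\limits_{\omega<\Delta E}\frac{d^3k}{\omega}\Big(\frac{p_1}{p_1k}+\frac{p_2}{p_2k}-\frac{p_1'}{p_1'k}-\frac{p_2'}{p_2'k}\Big)^2,\tag{9}$$

where $k^2=M^2$. At a small emission angle $\theta$ one has $pk\approx\frac12E\omega(\theta^2+m^2/E^2+M^2/\omega^2)$. For pairs the last term is much larger than the second, so the emitting electrons may be taken massless. Call the resulting function $I_0(M)$.

Each dipole in $I_0$ is evaluated in (A3). With $x=\sin^2(\theta_{ij}/2)$, it is proportional to

$$\varphi(z,x)=x^z\,{}_2F_1(z,z;1+z;1-x)=x^z\Big[1+\sum_{i,j\ge1}(-1)^{i-1}z^{i+j}S_{i,j}(1-x)\Big],$$

where $S_{i,j}$ are Nielsen polylogarithms. Summing the six dipoles and using (3) gives

$$\int\frac{dM^2}{M^2}\,\sigma I_0=\frac2\pi\int\frac{dz}{2\pi i}\,a(z)\Big(\frac{4\Delta E^2}{m^2}\Big)^zg(z),$$

$$g(z)=\frac{\varphi(z,-t/s)+\varphi(z,-u/s)-1}{z^2\kappa}=\frac1{z^2}+\frac\Omega z+\sum_{n\ge0}g_n\frac{z^n}{n!},\qquad\Omega=\ln\frac{tu}{s^2}.\tag{10}$$

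The integral converges absolutely, because $g=O(|z|^{-5/2}e^{\pi|{\rm Im}\,z|})$.

For the photon pole the electron mass must be kept. Let $l_\epsilon=\ln(\Delta E/E)$ and $\nu=l_\lambda+2l_\epsilon$. The standard soft factor, quoted in [1], can be written as

$$I(\lambda)\simeq\frac2\pi\Big[(l_s-1+\Omega)\nu+\frac12l_s^2+\Omega l_s+\frac12\ln^2\frac tu-\zeta_2\Big].$$

Equation (10) gives $I_0(\lambda)\simeq\frac2\pi\big[\frac12(l_s+\nu)^2+\Omega(l_s+\nu)+\frac12\ln^2\frac tu\big]$. We add the difference and apply (4):

$$\delta_{\rm soft}\simeq\frac2\pi\Big\{\int_0^{4\Delta E^2}\frac{dK^2}{K^2}\Big[\ln\frac{4\Delta E^2}{K^2}+\Omega\Big]\bar\alpha_\lambda+\bar\alpha_\Delta\sum_ng_nA_\Delta^n-\alpha\Big(\frac{\nu^2}2+\nu+\zeta_2\Big)\Big\}.\tag{11}$$

The subscript $\Delta$ refers to $K^2=4\Delta E^2$. Soft pairs at lowest order were calculated in [16].

## IV. Box diagrams contribution

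Use (3) for both photons, with variables $z_1,z_2$, and put $Z=z_1+z_2$, $p=z_1z_2$. Then

$$B^\pm=\frac1{4\pi\bar\alpha_t}\int\frac{dz_1dz_2}{(2\pi i)^2}\,a(z_1)a(z_2)\,R^Z\,H^\pm.\tag{12}$$

The direct box contributes to $H^\pm$ the term

$$\frac tT\int\frac{d^4k}{i\pi^2}\,\frac{[\bar u_1'\gamma^\mu(\hat p_1-\hat k+m)\gamma^\nu u_1][\bar u_2'\gamma_\mu(\hat p_2+\hat k+m)\gamma_\nu u_2]}{k^2(k-q)^2[(p_1-k)^2-m^2][(p_2+k)^2-m^2]}\Big(\frac{k^2}{t}\Big)^{z_1}\Big(\frac{(k-q)^2}{t}\Big)^{z_2},$$

where $T=[\bar u_1'\gamma^\mu u_1][\bar u_2'\gamma_\mu u_2]$. For ${\rm Re}\,z_i=\eta$ it converges in four dimensions and stays bounded as $m\to0$ (see the Appendix). Mass terms in the numerator and in the spinors therefore contribute $O(R^{2\eta-1/2})$ to (12), and we drop them. The mass in the denominators needs more care.

For two lines of equal chirality,

$$\gamma^\mu\hat a\gamma^\nu\otimes\gamma_\mu\hat b\gamma_\nu=4(ab)\,\gamma^\mu\otimes\gamma_\mu,\qquad\gamma^\mu\hat a\gamma^\nu\otimes\gamma_\nu\hat b\gamma_\mu=4\,\hat b\otimes\hat a.$$

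For opposite chiralities the right-hand sides are interchanged, and $[\bar u_1'\hat p_2u_1][\bar u_2'\hat p_1u_2]=sT/2$.

Assign Feynman parameters $x_0,x_q,x_1,x_2$ to the four denominators and shift $k=\tilde k+x_1p_1+x_qq-x_2p_2$. For equal and opposite chiralities the numerator, divided by $T$, becomes respectively

$$2s[(1-x_1)(1-x_2)+x_1x_2]+4tx_0x_q-4\tilde k^2,\qquad2s(1-x_1)(1-x_2)-\tilde k^2 .$$

With $r=(-s-i0)/Q^2$, define

$$\{n\}_j=\frac{\Gamma(j-Z)}{\Gamma(1-z_1)\Gamma(1-z_2)}\int dx\,\frac{x_0^{-z_1}x_q^{-z_2}\,n(x)}{[x_0x_q+rx_1x_2+(x_1+x_2)^2/R]^{\,j-Z}} .$$

The two direct boxes are then

$$
\begin{aligned}
W_a(r)&=2r\{(1-x_1)(1-x_2)+x_1x_2\}_2+4\{x_0x_q\}_2-8\{1\}_1,\\
W_b(r)&=2r\{(1-x_1)(1-x_2)\}_2-2\{1\}_1 .
\end{aligned}\tag{13}
$$

The crossed box follows from $p_2\to-p_2'$. This changes the sign and reverses the order of the matrices on the second line. Hence

$$H^+=W_a(s/t)-W_b(u/t),\qquad H^-=W_b(s/t)-W_a(u/t).\tag{14}$$

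Each $W$ contains terms of order $R^{-z_i}$, which would contribute to (12) at leading power. The Appendix shows that they do not depend on $r$ and are the same in $W_a$ and $W_b$. They therefore cancel in (14). This extends to dressed photons the familiar cancellation of mass singularities between the two boxes [17].

We may now use the massless table (A1). It is written in terms of

$$\Phi(w)=\frac{\Gamma(1-w)\Gamma(1-Z+w)\Gamma^2(w)\Gamma(z_1-w)\Gamma(z_2-w)}{\Gamma(1-z_1)\Gamma(1-z_2)\Gamma(Z)} .$$

Near $w=0$ this function behaves as $ZG/(pw^2)$, where

$$G=\frac{\Gamma(1-Z)\Gamma(1+z_1)\Gamma(1+z_2)}{\Gamma(1+Z)\Gamma(1-z_1)\Gamma(1-z_2)}=1+2\zeta_3pZ+\dots$$

Note that $G=1$ whenever $p=0$.

Move all contours to ${\rm Re}\,w=-1/2$ and denote the integral $\int dw/2\pi i$ along this line by $\int_-$. A residue at $w=0$ arises only from $2r\{1-x_1-x_2\}_2$, which is common to $W_a$ and $W_b$. Up to a common $r$-independent term,

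$$W_{a,b}=\frac{2ZG}{p}\ln r+2\int_-\Phi\,r^wP_{a,b},\qquad P_a=1,\qquad P_b=1+\frac{w(w-1-2Z)}{Z(1+Z)} .\tag{15}$$

Both remaining integrals are determined by one function. Set

$$\chi(w)=\frac{w\Phi}{Z},\qquad U(L)=-\int_-\chi\,e^{wL},\qquad V=(1+e^L)\,U,\qquad f=\frac1{1+e^L}.$$

The recurrence for the gamma function gives

$$(w+1-z_1)(w+1-z_2)\,\chi(w+1)=-(w+1)(w+1-Z)\,\chi(w).$$

In the strip $|{\rm Re}\,w|\le1/2$, the function $(w-z_1)(w-z_2)\chi(w)e^{wL}$ has one pole, at $w=0$, with residue $G$. Its integral along the left edge is $-(\partial_L^2-Z\partial_L+p)U$. By the recurrence, its integral along the right edge is $\partial_L(\partial_L-Z)(e^LU)$. The difference of the two equals $G$.

Moreover, $\chi$ falls as $e^{-3\pi|{\rm Im}\,w|}$, so $U$ is analytic for $|{\rm Im}\,L|<3\pi$. Thus $V$ vanishes where $1+e^L$ does, and

$$V''-ZV'+pfV=G,\qquad V(\pm i\pi)=0.\tag{16}$$

The function $V$ is symmetric in $z_1,z_2$ and analytic at the origin. Writing $V=\sum V_{ij}Z^ip^j$, and likewise for $G$, we find

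$$V_{ij}''=V_{i-1,j}'-fV_{i,j-1}+G_{ij},\qquad V_{ij}(\pm i\pi)=0.\tag{17}$$

This fixes every $V_{ij}$ uniquely. In the variable $x=-e^{-L}$ we have $dL=-dx/x$ and $f\,dL=dx/(1-x)$. Hence $V_{ij}$ is a combination of harmonic polylogarithms of weight $i+2j+2$.

Let

$$L_s=\ln\frac{s}{-t}-i\pi,\qquad L_u=\ln\frac ut,\qquad\ell=L_s-L_u .$$

Then (14) and (15) become

$$H^+=2\ell\Big(\frac1{z_1}+\frac1{z_2}\Big)+S+D(L_u),\qquad H^-=2\ell\Big(\frac1{z_1}+\frac1{z_2}\Big)+S-D(L_s),\tag{18}$$

where

$$S=2Z\int_{L_u}^{L_s}dL\Big[\frac{G-1}{p}-fV\Big],\qquad D=\frac{2(U'-U-2ZU)}{1+Z}=\frac{2(fV'+f^2V)}{1+Z}-4fV .$$

The path of integration lies in $-\pi\le{\rm Im}\,L\le0$. Both $S$ and $D$ are analytic for $|{\rm Re}\,z_i|\le\eta$.

We now apply (4) to both integrals in (12). A regular monomial $z_1^jz_2^k$ gives $j!\,k!\,\bar\alpha_t^2A_t^{j+k}$. Let $\langle\cdot\rangle_n$ denote the terms of degree $n$, with $z_1^jz_2^k$ replaced by $j!\,k!$. Since $j!\,k!=\int_0^\infty dz_1dz_2\,e^{-Z}z_1^jz_2^k$, we have

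$$\langle Z^ip^j\rangle_n=\frac{(n+1)!\,(j!)^2}{(2j+1)!}\quad(n=i+2j),\qquad\langle Z\,\cdot\rangle_n=(n+1)\langle\cdot\rangle_{n-1}.$$

The box contribution to all orders is therefore

$$B^\pm\simeq\frac\ell\pi\int_0^{Q^2}\frac{dK^2}{K^2}\,\bar\alpha_\lambda+\frac{\bar\alpha_t}{4\pi}\sum_{n\ge0}H_n^\pm A_t^n,\tag{19}$$

$$H_n^+=S_n+D_n(L_u),\qquad H_n^-=S_n-D_n(L_s).\tag{20}$$

In terms of $v_n=\langle V\rangle_n$ and $y_n=v_n-(n+1)y_{n-1}$, with $y_{-1}=0$,

$$
\begin{aligned}
D_n&=2fy_n'+2f^2y_n-4fv_n,\\
S_n&=2(n+1)\int_{L_u}^{L_s}dL\Big[\Big\langle\frac{G-1}{p}\Big\rangle_{n-1}-fv_{n-1}\Big],\qquad S_0=0 .
\end{aligned}\tag{21}
$$

The coefficient $H_n^\pm$ first enters at $n+1$ loops. Through four loops, the solutions (A4) give

$$
\begin{aligned}
v_0&=\tfrac12X,\qquad v_1=\tfrac13LX,\\
v_2&=\tfrac14X^2+\tfrac12X\Lambda_2+2L(\Lambda_3-\zeta_3)+3(\Lambda_4-\zeta_4),\\
v_3&=\tfrac1{15}LX(3L^2+7\pi^2)+\tfrac23LX\Lambda_2+(2L^2-4\zeta_2)\Lambda_3-8\Lambda_5+16\zeta_2\zeta_3+8\zeta_5 .
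\end{aligned}\tag{22}
$$

Here $X=L^2+\pi^2$ and $\Lambda_k={\rm Li}_k(-e^{-L})$. At $L_s$ one has $f=-t/u$ and $\Lambda_k={\rm Li}_k(-t/s)$. At $L_u$ one has $f=-t/s$ and $\Lambda_k={\rm Li}_k(-t/u)$. The integrals $S_1,S_2,S_3$ are given in (A5).

## V. Renormalization group structure of the result

Adding (8) and (19), we obtain the correction to the chiral amplitudes (2):

$$\boxed{\;\delta_t^\pm\simeq\frac1\pi\Big\{C_\lambda-\int_0^{-t}\frac{dK^2}{K^2}\Big[\ln\frac{-t}{K^2}-\frac32-\ell\Big]\bar\alpha_\lambda+\bar\alpha_t\sum_{n\ge0}\Big(\frac{H_n^\pm}{4}-h_n\Big)A_t^n\Big\}\;}\tag{23}$$

The leading terms of (2) are real. At our accuracy the cross sections therefore follow from (2) by the replacement $\delta^\pm\to{\rm Re}\,\delta^\pm+\delta_{\rm soft}/2$.

To combine (11) and (23), extend both $K^2$ integrals up to $s$ and use

$$\ln\frac{-t}{K^2}-{\rm Re}\,\ell=\ln\frac{s}{K^2}+\Omega .$$

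On the interval $(0,s)$ the two integrands add up to $(2l_\epsilon+\frac32)\bar\alpha_\lambda$. The photon pole contributes $\alpha(l_s+l_\lambda)$ to $\int_0^s\bar\alpha_\lambda\,dK^2/K^2$. All terms with $l_\lambda$ then cancel, and

$$\boxed{\;2\,{\rm Re}\,\delta_t^\pm+\delta_{\rm soft}\simeq4\rho+\mathcal K_t^\pm\;}\tag{24}$$

where

$$\rho=\frac1{2\pi}\Big\{\Big(2l_\epsilon+\frac32\Big)\Big[\alpha(l_s-1)+\int_0^s\frac{dK^2}{K^2}(\bar\alpha-\alpha)\Big]+C+\alpha\Big(2\zeta_2+\frac54-2l_\epsilon^2\Big)\Big\},\tag{25}$$

$$
\begin{aligned}
\mathcal K_t^\pm=\frac2\pi\Big\{&\int_{-t}^s\frac{dK^2}{K^2}\Big[\ln\frac s{K^2}+\Omega-\frac32\Big]\bar\alpha+\int_{4\Delta E^2}^s\frac{dK^2}{K^2}\Big[\ln\frac{K^2}{4\Delta E^2}-\Omega\Big]\bar\alpha\\
&+\bar\alpha_\Delta\sum_ng_nA_\Delta^n+\bar\alpha_t\sum_n\Big(\frac{{\rm Re}\,H_n^\pm}{4}-h_n\Big)A_t^n\Big\}.
\end{aligned}\tag{26}
$$

Every scale in (26) is large, so there $\bar\alpha(K^2)\simeq\bar\alpha(s)/[1-A(s)\ln(K^2/s)]$. Thus $\mathcal K^\pm$ depends only on $\bar\alpha(s)$, the scattering angle and $\Delta E/E$.

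All remaining dependence on $m$ is in $\rho$, which is independent of the angle and of the chiralities. At fixed $\Delta E/E$ it obeys

$$\frac{\partial\rho}{\partial\ln s}=\frac{\bar\alpha(s)}{2\pi}\Big(2l_\epsilon+\frac32\Big).$$

This is the evolution equation for the $\delta$-part of the electron structure function, with one factor for each external electron. The structure observed at one loop in [1] therefore holds to all orders in $\alpha N$, including every subleading logarithm. In particular, the terms $\alpha(\alpha N)^nl_s^{n+2}$ cancel between virtual and real emission.

**One-loop check.** Equation (8) reduces to the known vertex $\frac{\alpha}{2\pi}[-l_\lambda(l_t-1)-\frac12l_t^2+\frac32l_t-2+\zeta_2]$. Equations (20)–(22) give

$$H_0^+=-\frac{2t}{s}L_u-\Big(1-\frac{u^2}{s^2}\Big)(L_u^2+\pi^2),\qquad H_0^-=\frac{2t}{u}L_s+\Big(1-\frac{s^2}{u^2}\Big)(L_s^2+\pi^2).$$

The equal-chirality box agrees with [1] except for the $\pi^2$ term, which is missing there. That term is needed to remove a spurious double pole at $s=0$. The opposite-chirality formula printed in [1] also differs from ours in its non-leading terms.

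**Two-loop checks.** One lepton loop has

$$a(z)=\frac{2\alpha^2N\,B(2+z,2+z)}{z\sin\pi z}=\frac{\alpha^2N}{3\pi z^2}\Big[1-\frac53z+\frac{28}9z^2+\Big(2\zeta_3-\frac{164}{27}\Big)z^3+\dots\Big].$$

Closing the contour to the right in $\int a(z)c(z)\,dz/2\pi i$ gives

$$\frac{C}{2\pi}=N\Big(\frac\alpha\pi\Big)^2\Big(\frac{1241}{1296}-\frac79\zeta_2+\frac13\zeta_3\Big).$$

The two-loop term of (8) is then

$$N\Big(\frac\alpha\pi\Big)^2\Big[-\frac{l_t^3}{36}+\frac{19}{72}l_t^2-\Big(\frac{265}{216}+\frac{\zeta_2}6\Big)l_t+\frac{383}{108}-\frac{\zeta_2}4\Big],$$

which is the known result [18].

To test the box, cross to Bhabha scattering and put $x=-t/s$. In units of $N(\alpha/\pi)^2$, the trilogarithms in $S_1$ correct the $t$-channel amplitude by $[2{\rm Li}_3(x)+{\rm Li}_3(1-x)]/3$ and the $s$-channel amplitude by $[{\rm Li}_3(x)-{\rm Li}_3(1-x)]/3$. Their weights in the relative correction to the cross section are $2-x$ and $x(2x-1)$, each divided by $1-x+x^2$. The sum is

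$$\frac{(4-3x+2x^2)\,{\rm Li}_3(x)+2(1-x^2)\,{\rm Li}_3(1-x)}{3(1-x+x^2)},$$

which agrees with Eqs. (35) and (36) of [6].

**Spin asymmetry.** At $90^\circ$ everything except $D_n$ cancels in the ratio of the cross sections for equal and opposite initial chiralities. This ratio is $8[1+2\,{\rm Re}(\delta^+-\delta^-)]$. Hence

$$\frac{\sigma_{++}-\sigma_{+-}}{\sigma_{++}+\sigma_{+-}}=\frac79+\frac{8\bar\alpha}{81\pi}\sum_{n\ge0}A^n\,{\rm Re}\big[D_n(0)+D_n(\ln2-i\pi)\big],\tag{27}$$

with $\bar\alpha$ and $A$ taken at $K^2=s/2$. The first coefficient is $3\ln^22-2\ln2-3\pi^2/4$. Substituting the values of ${\rm Li}_k(-1)$ and ${\rm Li}_k(1/2)$ into (22), the sum through four loops is

$$-7.347-14.33\,A-39.03\,A^2-162.8\,A^3 .$$

## VI. Conclusion

Equations (2) and (23) give the two highest powers of $N$ in the high-energy chiral amplitudes of Møller scattering at every loop order. The box coefficients follow from the recursion (17). The mass-dependent constants are one-dimensional integrals of elementary functions. Equations (24)–(26) give the corresponding infrared-finite cross sections and their renormalization group form.

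We have dropped terms suppressed by powers of $m/E$, and in the soft emission also by powers of $m/\Delta E$ and $\Delta E/E$. Hard radiation is not included, and no convergence of the series in $A$ is claimed. For $N=1$ the calculated terms are a gauge-invariant part of each order. They do not replace the photonic corrections of [3, 5–7, 9].

## Appendix: Table of integrals

**Box integrals.** For $m=0$, separate $x_0x_q$ from $rx_1x_2$ by one Mellin–Barnes integral. The Feynman parameters then give a Dirichlet integral. Let $\int_+$ denote $\int dw/2\pi i$ along a line with $0<{\rm Re}\,w<\eta$. We obtain

$$
\begin{gathered}
r\{1\}_2=\int_+\Phi r^w,\qquad r\{x_1\}_2=r\{x_2\}_2=\int_+\Phi r^w\frac wZ,\\
r\{x_1x_2\}_2=\int_-\Phi r^w\frac{w^2}{Z(1+Z)},\qquad\{1\}_1=-\int_-\Phi r^w\frac{w}{Z(1+Z)},\\
\{x_0x_q\}_2=(1-Z)\{1\}_1-r\{x_1x_2\}_2 .
\end{gathered}\tag{A1}
$$

These are derived for $r>0$ and continued analytically. By Stirling's formula and the bound on $a(z)$, the joint integral over $w,z_1,z_2$ in (12) converges exponentially for $|\arg r|\le\pi$.

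For $m\ne0$, put $x_1=\xi y$ and $x_2=\xi\bar y$. The denominator becomes $x_0x_q+\xi^2(ry\bar y+1/R)$, so only the $y$ integral changes. For a numerator $x_1^ix_2^j$ and $0<{\rm Re}\,w<\eta$, it is

$$\int_0^1dy\,y^i\bar y^j\Big(ry\bar y+\frac1R\Big)^{w-1}=r^{w-1}B(w+i,w+j)-\frac{\delta_{i0}+\delta_{j0}}{r\,w}R^{-w}+O(R^{\eta-1}).\tag{A2}$$

The second term is the endpoint contribution. It shows that all the integrals stay bounded as $R\to\infty$.

In (13), the endpoint term occurs only in $2r\{1-x_1-x_2\}_2$, where the factor $r$ cancels its $1/r$. The other integrals have no such term at leading power:

- For $\{x_1x_2\}_2$ it is absent by (A2).
- For $\{1\}_1$ the exponent is $w$ with ${\rm Re}\,w=-\eta$, and the mass correction is $O(R^{\eta-1})$.
- The last line of (A1) acquires only the term $-\{(x_1+x_2)^2\}_2/R$.

This proves the cancellation used after (14).

**Soft dipole.** Let $n_i=p_i/E$ be light-like, with $n_in_j=2x$. For a future time-like vector $Y$, integration over the forward cone gives

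$$\int d^4k\,(k^2)^{z-1}e^{-kY}=2\pi\,4^z\,\Gamma(z)\Gamma(1+z)\,(Y^2)^{-1-z}.$$

By scaling, the cut $\omega<\Delta E$ is equivalent to the weight $\Delta E^{2z}e^{-\omega}/\Gamma(1+2z)$. Exponentiating the two eikonal denominators leaves

$$\int_0^\infty\frac{2x\,da\,db}{(1+2a+2b+4xab)^{1+z}}=\frac{x}{2z}\int_0^\infty\frac{da\,(1+a)^{-z}}{1+xa}=\frac{\varphi(z,x)}{2z^2}.$$

Since $dM^2\,d^3k/\omega=2\,d^4k$, it follows that

$$\frac{\sin\pi z}{\pi}\int dM^2(M^2)^{z-1}\int\limits_{\omega<\Delta E}\frac{d^3k}{\omega}\frac{n_in_j}{(n_ik)(n_jk)}=2\pi\,(4\Delta E^2)^z\,\frac{\varphi(z,x)}{z^2\kappa}.\tag{A3}$$

**Solutions of (17).** The following expressions can be verified from $\Lambda_k'=-\Lambda_{k-1}$, $\Lambda_0=-f$, and $\Lambda_k(\pm i\pi)=\zeta_k$ for $k\ge2$:

$$
\begin{gathered}
V_{00}=\frac X2,\qquad V_{10}=\frac{LX}6,\qquad V_{20}=\frac{X^2}{24},\qquad V_{30}=\frac{LX(3L^2+7\pi^2)}{360},\\
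V_{01}=\frac X2\Lambda_2+2L(\Lambda_3-\zeta_3)+3(\Lambda_4-\zeta_4),\\
V_{11}=\frac{LX}6\Lambda_2+\Big(\frac{L^2}2-\zeta_2\Big)\Lambda_3-2\Lambda_5+4\zeta_2\zeta_3+2\zeta_5 .
\end{gathered}\tag{A4}
$$

They enter (22) through $v_0=V_{00}$, $v_1=2V_{10}$, $v_2=6V_{20}+V_{01}$ and $v_3=24V_{30}+4V_{11}$.

With $\Sigma_k=S_{k,2}(-e^{-L})$, the integrals in (21) are

$$
\begin{aligned}
S_1&=-\Big[2X\Lambda_1+4L\Lambda_2+4\Lambda_3\Big]_{L_u}^{L_s},\\
S_2&=\Big[24\zeta_3L-2LX\Lambda_1-2(3L^2+\pi^2)\Lambda_2-12L\Lambda_3-12\Lambda_4\Big]_{L_u}^{L_s},\\
S_3&=8\Big[-v_2\Lambda_1+(2\zeta_3-LX)\Lambda_2-(3L^2+\pi^2)\Lambda_3-6L\Lambda_4-6\Lambda_5\\
&\qquad+X\Sigma_1+2L\Sigma_2+2\Sigma_3+\frac L2\Lambda_2^2+\Lambda_2\Lambda_3-\frac12\int_0^{-e^{-L}}\frac{dx}{x}\,{\rm Li}_2^2(x)\Big]_{L_u}^{L_s}.
\end{aligned}\tag{A5}
$$

## References

1. A. I. Ahmadov, Yu. M. Bystritskiy, A. N. Ilyichev, E. A. Kuraev, V. A. Zykunov, arXiv:1201.0460.
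2. P. L. Anthony et al., Phys. Rev. Lett. 95, 081601 (2005); M. Hauger et al., Nucl. Instrum. Meth. A 462, 382 (2001).
3. Z. Bern, L. Dixon, A. Ghinculov, arXiv:hep-ph/0010075.
4. R. Bonciani, A. Ferroglia, P. Mastrolia, E. Remiddi, J. J. van der Bij, arXiv:hep-ph/0405275.
5. A. A. Penin, arXiv:hep-ph/0508127.
6. T. Becher, K. Melnikov, arXiv:0704.3582.
7. M. Delto, C. Duhr, L. Tancredi, Y. J. Zhu, arXiv:2311.06385.
8. P. Banerjee, T. Engel, N. Schalch, A. Signer, Y. Ulrich, arXiv:2107.12311.
9. G. Crisanti, T. Dave, P. Mastrolia, J. Ronca, S. Smith, W. J. Torres Bobadilla, arXiv:2602.10807.
10. D. J. Broadhurst, Z. Phys. C 58, 339 (1993).
11. A. G. Grozin, arXiv:1704.07968.
12. M. Beneke, V. A. Smirnov, arXiv:hep-ph/9510437.
13. P. Bargieła, arXiv:2605.05349.
14. M. Beneke, V. M. Braun, arXiv:hep-ph/9411229.
15. J.-P. Aguilar, D. Greynat, E. de Rafael, arXiv:0802.2618.
16. A. B. Arbuzov, E. A. Kuraev, N. P. Merenkov, L. Trentadue, Phys. Atom. Nucl. 60, 591 (1997).
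17. J. Frenkel, J. C. Taylor, Nucl. Phys. B 116, 185 (1976).
18. G. J. H. Burgers, Phys. Lett. B 164, 167 (1985).
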